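\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\CC{{\mathbf C}}
\def\NN{{\mathbf N}}
\def\LL{{\mathcal L}}
\def\TT{{\mathcal T}}
\def\BB{{\mathcal B}}

\title[Characteristics and summability of singular PDEs]{Characteristics, shrinking discs and summability of formal solutions of singular partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Luo, Chen and Zhang on the $k$-summability of the formal solution of a first order nonlinear partial differential equation with an irregular singularity. The method of characteristics makes the problem semilinear. The semilinear problem is solved by a contraction whose $j$-th iterate is holomorphic on a fixed sector and on a disc of radius comparable to $j^{-1/k}$. Summability then follows from Cauchy's inequalities. No Borel transform or Nagumo norm is needed, and all levels $k$ are treated at once.
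\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1856, Briot and Bouquet showed that a holomorphic equation $tu'=F(t,u)$ with $F(0,0)=0$ has a holomorphic solution vanishing at $t=0$, provided that $F_u(0,0)$ is not a positive integer. The corresponding problem for partial differential equations is
\begin{equation}\label{eq:main}
t\partial_tu=F(t,x,u,\partial_xu),\qquad u(0,x)=0,
\end{equation}
where $F(t,x,u,p)$ is holomorphic near $0\in\CC^4$ and $F(0,x,0,0)\equiv0$. Thus
$$
F=a(x)t+b(x)u+\gamma(x)p+\sum_{i+j+\alpha\ge2}a_{i,j,\alpha}(x)\,t^iu^jp^\alpha .
$$

Holomorphic solutions were obtained by G\'erard and Tahara \cite{GT} when $\gamma\equiv0$, and by Chen and Tahara \cite{CT} when $\gamma$ has a simple zero, in both cases under non-resonance conditions. We consider the irregular case
$$
\gamma(x)=x^{k+1}c(x),\qquad k\ge1,\quad c(0)\ne0,
$$
in which the formal solution generally diverges. Chen, Luo and Tahara \cite{CLT} showed that it is convergent in $t$ and of Gevrey type in $x$ under the condition
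$$
b(0)\notin\NN^*=\{1,2,\dots\}\quad\text{and}\quad a_{i,j,\alpha}(0)=0\ \text{ whenever }\alpha>0.\leqno(F)
$$
Luo, Chen and Zhang proved its summability, first under a stronger condition \cite{LCZ0} and then under $(F)$ alone \cite{LCZ}.

\subsection{Main results}

Put $b=b(0)$ and $c=c(0)$. For $b\notin\NN^*$, define the countable set of directions
$$
SD_{b,c;k}=\Bigl\{d:\ kd\equiv\arg z\pmod{2\pi}\ \text{ for some }z\in\Bigl\{\frac1c,\frac{1-b}c,\frac{2-b}c,\dots\Bigr\}\Bigr\}.
$$
Our purpose is a simple proof of the main theorem of \cite{LCZ}.

\begin{theorem}[{\cite[Theorem 1.1]{LCZ}}]\label{thm:main}
Assume $(F)$. Then \eqref{eq:main} has exactly one formal solution $\hat u\in\CC[[t,x]]$. It is convergent in $t$ and $k$-summable with respect to $x$ in every direction $d\notin SD_{b,c;k}$.
\end{theorem}

The proof in \cite{LCZ} brings the equation to a prepared form and applies a Borel transform. This gives an infinite system of convolution equations that loses a derivative at each step. The loss is controlled by a scale of exponential Nagumo norms and a majorant equation, and the case $k>1$ is reached by ramification. We replace all of this by two observations.

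First, the characteristic system of \eqref{eq:main} is semilinear, so it loses no derivative. Its linear part has eigenvalues $0,b,b$, which accounts exactly for the set $SD_{b,c;k}$.

Second, Duhamel's formula for this system, taken over a time interval of length one, is already a contraction. One application of it moves $x^{-k}$ by a bounded amount. Hence the $j$-th iterate is holomorphic on a disc of radius comparable to $j^{-1/k}$, as well as on a fixed sector of opening greater than $\pi/k$. Geometric convergence on such domains implies $k$-summability.

The same argument shows what happens without the second half of $(F)$.

\begin{theorem}\label{thm:shift}
Assume only that $b\notin\NN^*$, and let $\hat u$ be the formal solution of \eqref{eq:main}. There is a convergent series $\xi(t)$ with $\xi(0)=0$ such that $\hat u(t,x+\xi(t))$ is convergent in $t$ and $k$-summable with respect to $x$ in every direction $d\notin SD_{b,c;k}$.
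\end{theorem}

For semilinear equations, such a translation appears in \cite[\S9.1]{LCZ}.

\subsection{Plan of the paper}

Part~1 contains a criterion for summability (Section~\ref{sec:approx}) and its application to semilinear systems (Section~\ref{sec:key}). In Part~2, Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:without}, which is not needed for that proof, establishes Theorem~\ref{thm:shift} and deduces Theorems 1.2 and 1.3 of \cite{LCZ}.

\subsection{Notations and related work}

We write $D_r$ for the open disc of radius $r$ centered at $0$. Directions are taken in the $x$-plane. A \emph{$d$-sector} is a set
$$
V=\{x:\ 0<|x|<R,\ |\arg x-d|<\theta\}\quad\text{with}\quad \frac{\pi}{2k}<\theta<\frac\pi k .
$$
As in \cite{MR} and \cite[\S5.2]{LCZ}, a series $\hat f=\sum_m h_m(t)x^m$ is \emph{convergent in $t$ and $k$-summable in direction $d$} if the $h_m$ are holomorphic on a common disc $D_r$, and there are a $d$-sector $V$, a holomorphic function $f$ on $D_r\times V$ and constants $C,A$ such that
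\begin{equation}\label{eq:gevrey}
\Bigl|f(t,x)-\sum_{m<N}h_m(t)x^m\Bigr|\le CA^N\,\Gamma(1+N/k)\,|x|^N
\end{equation}
on $D_r\times V$ for all $N\ge0$. By Watson's lemma \cite{Ba}, the function $f$ is unique. It is called the $k$-sum of $\hat f$.

Several ideas used below have a history. Cauchy's method of characteristics was applied to \eqref{eq:main} by Tahara \cite{Ta} to prove uniqueness theorems. Parametrizing an invariant surface so that the dynamics on it takes a prescribed form is the idea of \cite{CFL}. Iterating a finite-time formula is in the spirit of Hadamard's graph transform. The description of Gevrey functions by holomorphic approximation on shrinking neighborhoods is of Bernstein type; see \cite{BZ} for an interval, and \cite{Zo} for related work on functional differential equations. Summability theorems for semilinear and normal form equations, close to Proposition~\ref{prop:key}, are found in \cite{Ou,DK}. None of these results is used: the proof of Theorem~\ref{thm:main} is self-contained.

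\part{Approximation on shrinking discs}

In this part a direction $d$ is fixed. We obtain summable series as limits of convergent ones whose radii of convergence decrease at a controlled rate.

\section{Approximable series}\label{sec:approx}

Given a $d$-sector $V$ and $\rho>0$, put
$$
\rho_j=\rho\,j^{-1/k},\qquad V_j=V\cup D_{\rho_j}\qquad(j\ge1).
$$

\begin{definition}
A series $\hat f\in\CC[[t,x]]$ is \emph{approximable} (in direction $d$) if there are $V$, $\rho$, constants $r,C>0$ and $0<q<1$, and holomorphic functions $f_j$ on $D_r\times V_j$ such that, with $f_0=0$,
\begin{equation}\label{eq:approx}
|f_j-f_{j-1}|\le Cq^j\quad\text{on }D_r\times V_j\qquad(j\ge1),
\end{equation}
and the Taylor series of $f_j$ at the origin tend to $\hat f$ coefficient by coefficient.
\end{definition}

\begin{remark}\label{rem:small}\upshape
Finitely many approximable series admit common data $V,\rho,r,C,q$, so their linear combinations are approximable. The approximants $f_j$ are uniformly bounded. If $\hat f(0,x)=0$, we may replace $f_j$ by $f_j-f_j(0,\cdot)$. By Schwarz's lemma in $t$, reducing $r$ then makes $\sup_j\sup|f_j|$ as small as we wish.
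\end{remark}

\begin{lemma}\label{lem:criterion}
If holomorphic functions $f_j$ satisfy \eqref{eq:approx}, their Taylor series converge coefficientwise to a series $\hat f$. This series is convergent in $t$ and $k$-summable in direction $d$, with $k$-sum $f=\lim f_j$. In particular, approximable series are $k$-summable.
\end{lemma}

\begin{proof}
Let $g_j=f_j-f_{j-1}$, with Taylor expansion $\sum_m g_{j,m}(t)x^m$. By Cauchy's inequality, $|g_{j,m}|\le Cq^j\rho_j^{-m}$ on $D_r$. So $h_m=\sum_jg_{j,m}$ converges uniformly on $D_r$, and the Taylor series of $f_j$ tend to $\hat f=\sum h_mx^m$. On $D_r\times V_j$ we have
\begin{equation}\label{eq:remainder}
\Bigl|g_j-\sum_{m<N}g_{j,m}x^m\Bigr|\le(N+1)\,Cq^j\Bigl(\frac{|x|}{\rho_j}\Bigr)^N .
\end{equation}
Indeed, for $|x|\ge\rho_j$ each of the $N+1$ terms on the left is at most $Cq^j(|x|/\rho_j)^N$. For $|x|<\rho_j$ each is at most $Cq^j$, and the whole expression vanishes to order $N$ at $x=0$, so Schwarz's lemma applies.

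Write $q=e^{-2\mu}$. For $a\ge0$ and $v>0$ we have $\Gamma(1+a)\ge\int_v^\infty s^ae^{-s}ds\ge v^ae^{-v}$. Taking $v=\mu j$ gives
\begin{equation}\label{eq:gamma}
q^jj^a\le e^{-\mu j}\mu^{-a}\,\Gamma(1+a).
\end{equation}
Summing \eqref{eq:remainder} over $j$, and using \eqref{eq:gamma} with $a=N/k$, we get \eqref{eq:gevrey}.
\end{proof}

The next lemma will take us from the characteristic coordinate $y$ back to $x$.

\begin{lemma}\label{lem:inverse}
Let $\hat Z(t,y)$ and $\hat U(t,y)$ be approximable, with $\hat Z(0,y)=0$. If $\hat u\in\CC[[t,x]]$ satisfies $\hat u(t,ye^{\hat Z})=\hat U$, then $\hat u$ is approximable.
\end{lemma}

\begin{proof}
Take approximants $Z_j,U_j$ with common data. Choose $\eta>0$ and a $d$-sector $V'$ with $e^{-\zeta}V'\subset V$ for $|\zeta|\le3\eta$. Put $V_j'=V'\cup e^{-3\eta}D_{\rho_j}$, so that $e^{-\zeta}V_j'\subset V_j$ for these $\zeta$. By Remark~\ref{rem:small} we may assume $Z_j(0,y)=0$ and $|Z_j|\le\eta$.

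Let $(t,x)\in D_r\times V_j'$. By Cauchy's inequality, $\zeta\mapsto Z_j(t,xe^{-\zeta})$ is a contraction of the disc $|\zeta|\le\eta$ with ratio $1/2$. Likewise $\zeta\mapsto U_j(t,xe^{-\zeta})$ has on this disc a Lipschitz constant $M$ independent of $j,t,x$. The fixed point $\zeta_j(t,x)$ of the contraction is holomorphic, being a uniform limit of iterates. Set $u_j=U_j(t,xe^{-\zeta_j})$. For $j\ge2$, on $D_r\times V_j'$,
$$
|\zeta_j-\zeta_{j-1}|\le Cq^j+\tfrac12|\zeta_j-\zeta_{j-1}|,\qquad\text{hence}\qquad|u_j-u_{j-1}|\le(1+2M)Cq^j .
$$
So the Taylor series of $u_j$ tend to an approximable series $\hat v$.

If $(t,y)$ is near the origin and $x=ye^{Z_j(t,y)}$, the fixed point is $Z_j(t,y)$. Therefore $u_j(t,ye^{Z_j})=U_j$. Each Taylor coefficient of the left side is a polynomial in finitely many coefficients of $u_j$ and $Z_j$, so in the limit $\hat v(t,ye^{\hat Z})=\hat U$. The formal substitution $x=ye^{\hat Z}$ is invertible, and thus $\hat v=\hat u$.
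\end{proof}

\section{A key proposition}\label{sec:key}

Let $\LL=t\partial_t-\gamma(y)\partial_y$. For $W=(W^1,\dots,W^m)$, consider the semilinear system
\begin{equation}\label{eq:system}
\LL W=H(t,y,W),\qquad W(0,y)=0,
\end{equation}
where $H(0,y,0)\equiv0$. Let $J=\partial_WH(0,0,0)$.

\begin{lemma}\label{lem:formal}
If $H$ is a formal power series and $J$ has no eigenvalue in $\NN^*$, then \eqref{eq:system} has exactly one formal solution. The same holds for \eqref{eq:main} if $b\notin\NN^*$.
\end{lemma}

\begin{proof}
Write $W=\sum_{n\ge1}w_n(y)t^n$. The system prescribes
$$
\bigl(n-\partial_WH(0,y,0)-\gamma(y)\partial_y\bigr)w_n
$$
in terms of $w_1,\dots,w_{n-1}$. The operator acting on $w_n$ is the invertible matrix $n-J$ plus an operator that raises the order in $y$, so it is bijective on $\CC[[y]]^m$. For \eqref{eq:main} the same argument applies to $n-b(x)-\gamma(x)\partial_x$.
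\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $b\notin\NN^*$, that $H$ is holomorphic near $0$, and that the eigenvalues of $J$ lie in $\{0,b\}$. If $d\notin SD_{b,c;k}$, the components of the formal solution of \eqref{eq:system} are approximable in direction $d$.
\end{proposition}

We first choose the paths of integration and the domains, and then iterate.

\subsection{Paths of integration}

Let $\Lambda=\{n,\,n-b:\ n\in\NN^*\}$ and $\psi=\pi-\arg c-kd$. The hypothesis on $d$ says that no number $\lambda e^{i\psi}$ with $\lambda\in\Lambda$ lies on $(-\infty,0]$. Write $\lambda e^{i\psi}=|\lambda|e^{i\theta_\lambda}$ with $|\theta_\lambda|<\pi$. Since $\theta_n=\theta_1$ and $\theta_{n-b}\to\theta_1$, there is $\epsilon\in(0,\pi/4)$ with $|\theta_\lambda|\le\pi-4\epsilon$ for all $\lambda\in\Lambda$. The unit complex numbers $\omega_\lambda=e^{i(\psi-\theta_\lambda/2)}$ satisfy
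\begin{equation}\label{eq:omega}
|\arg\omega_\lambda-\psi|\le\frac\pi2-2\epsilon,\qquad
\Re(\lambda\omega_\lambda)=|\lambda|\cos\frac{\theta_\lambda}2\ge\sigma,
\end{equation}
where $\sigma=\sin(2\epsilon)\min_\Lambda|\lambda|>0$. Put $\delta=(1-e^{-\sigma})/2$ and $q=1-\delta$.

\subsection{Domains}

Let $\phi_s$ be the flow of $\gamma(y)\partial_y$. For all small $R>0$, the function $\phi_s(y)=y+O(y^2)$ is holomorphic for $|s|<2$, $|y|<R$, and satisfies $|c(\phi_s(y))/c-1|\le\sin\epsilon$ there. Define
$$
z(y)=-\frac1{kc\,y^k},\qquad
\Delta=\Bigl\{\varrho e^{i\theta}:\ 0\le\varrho\le2,\ |\theta-\psi|\le\frac\pi2-\epsilon\Bigr\}.
$$
The set $\Delta$ is compact and convex, and contains $0$. Let $K$ be the closed disc $|z|\le M$, where $M=1/(k|c|R^k)$. For $j\ge0$, let
$$
\Omega_j=\{0\}\cup\{y\ne0:\ z(y)\notin K-j\Delta\}.
$$
These sets are open, and $D_R=\Omega_0\supset\Omega_1\supset\cdots$.

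\begin{lemma}\label{lem:domains}
\begin{enumerate}
\item If $y\in\Omega_{j+1}$, $\lambda\in\Lambda$ and $s\in[0,\omega_\lambda]$, then $\phi_s(y)\in\Omega_j$.
\item There are a $d$-sector $V$ and $\rho>0$ with $V_j\subset\Omega_j$ for all $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $y\neq0$. For $0\le\tau\le1$, by \eqref{eq:omega},
$$
\frac{d}{d\tau}\,z\bigl(\phi_{\tau\omega_\lambda}(y)\bigr)=\omega_\lambda\,\frac{c(\phi_{\tau\omega_\lambda}(y))}c\in\Delta .
$$
By convexity, $z(\phi_s(y))-z(y)\in\Delta$. So $z(\phi_s(y))\in K-j\Delta$ would imply $z(y)\in K-(j+1)\Delta$.

(2) The set $K-j\Delta$ lies in the disc $|z|\le(M+2)j$. Hence $D_{\rho_j}\subset\Omega_j$ for $\rho=(k|c|(M+2))^{-1/k}$. If $|\arg y-d|<(\pi+\epsilon)/(2k)$, then $|\arg z(y)-\psi|<(\pi+\epsilon)/2$, so $z(y)$ makes an angle at least $\epsilon/2$ with every nonzero point of $-j\Delta$. Its distance from $-j\Delta$ is thus at least $|z(y)|\sin(\epsilon/2)$. This exceeds $M$ for small $|y|$, independently of $j$.
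\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
By a linear change of $W$ (triangularize $J$, then rescale the coordinates), we may assume that $J$ is close to $B=\operatorname{diag}(\beta_1,\dots,\beta_m)$, where $\beta_l\in\{0,b\}$. Precisely, we arrange that the moduli of the entries of $J-B$ have sum less than $\delta$. Put $\tilde H(W)=H(t,y,W)-BW$.

For a series $w=\sum_{n\ge1}w_n(y)t^n$ with coefficients holomorphic on $\Omega_j$, let
$$
\|w\|_j=\sum_{n\ge1}r^n\sup_{\Omega_j}|w_n| .
$$
For a vector, add the norms of the components. Let $\BB_j$ be the ball $\|W\|_j\le\eta$. We choose $\eta,R,r$ so that, for all $j$ and all $W,W'\in\BB_j$,
\begin{equation}\label{eq:lip}
\|\tilde H(W)-\tilde H(W')\|_j\le\delta\|W-W'\|_j,\qquad\|\tilde H(0)\|_j\le\delta\eta .
\end{equation}
To see that this is possible, replace each Taylor coefficient of $\tilde H$ by the sum of the moduli of its entries, obtaining a convergent series $H^*(t,y,W)$. The norm is submultiplicative, and multiplication by $t$ or $y$ costs at most a factor $r$ or $R$. So it suffices that
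$$
\max_l\partial_{W^l}H^*(r,R,\eta,\dots,\eta)\le\delta,\qquad H^*(r,R,0)\le\delta\eta .
$$
The first inequality holds for small $r,R,\eta$. The second holds after reducing $r$, because $H^*(0,R,0)=0$.

Let $[W]_{l,n}$ denote the coefficient of $t^n$ in $W^l$. With $\lambda=n-\beta_l$ and $\omega=\omega_\lambda$, define
\begin{equation}\label{eq:T}
[\TT W]_{l,n}(y)=e^{-\lambda\omega}\,[W]_{l,n}(\phi_\omega(y))+\int_0^{\omega}e^{-\lambda s}\,[\tilde H(W)]_{l,n}(\phi_s(y))\,ds .
\end{equation}
The path is a segment of length one, on which $|e^{-\lambda s}|\le1$, and $|e^{-\lambda\omega}|\le1-2\delta$. By Lemma~\ref{lem:domains}(1) and \eqref{eq:lip}, for $W,W'\in\BB_j$,
$$
\|\TT W-\TT W'\|_{j+1}\le q\|W-W'\|_j,\qquad\|\TT0\|_{j+1}\le\delta\eta .
$$
Since $q+\delta=1$, the operator $\TT$ maps $\BB_j$ into $\BB_{j+1}$. The iterates $W_0=0$, $W_j=\TT W_{j-1}$ therefore satisfy
$$
\|W_j-W_{j-1}\|_j\le\eta\,q^{j-1}.
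$$
By Lemma~\ref{lem:domains}(2), this gives \eqref{eq:approx}. So the Taylor series of $W_j$ tend to a vector $\hat W$ of approximable series, with $\hat W(0,y)=0$.

It remains to check that $\hat W$ solves \eqref{eq:system}. Formula \eqref{eq:T} makes sense for formal series, and each Taylor coefficient of $\TT W$ is a polynomial in finitely many coefficients of $W$. Hence $\TT\hat W=\hat W$. Let $E=\LL\hat W-H(t,y,\hat W)$, so that $E(0,y)=0$ and
$$
[E]_{l,n}=(\lambda-\gamma\partial_y)[\hat W]_{l,n}-[\tilde H(\hat W)]_{l,n}.
$$
Integrating the identity $\partial_s\bigl(e^{-\lambda s}g\circ\phi_s\bigr)=-e^{-\lambda s}(\lambda g-\gamma g')\circ\phi_s$ with $g=[\hat W]_{l,n}$, we find
$$
0=[\hat W-\TT\hat W]_{l,n}=\int_0^\omega e^{-\lambda s}\,[E]_{l,n}(\phi_s(y))\,ds .
$$
If $[E]_{l,n}$ had a lowest nonzero term $\alpha y^h$, the integral would begin with the nonzero term $\alpha y^h(1-e^{-\lambda\omega})/\lambda$. Hence $E=0$.
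\end{proof}

\part{Summability of the formal solution}

We now return to \eqref{eq:main}. Throughout, $b\notin\NN^*$, $d\notin SD_{b,c;k}$, and $\hat u$ is the unique formal solution given by Lemma~\ref{lem:formal}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The characteristic system}

For $\hat X\in y+t\CC[[t,y]]$, put
$$
\hat U=\hat u(t,\hat X),\qquad\hat P=(\partial_x\hat u)(t,\hat X).
$$
Both series vanish at $t=0$. Below, $F$ and its derivatives are evaluated at $(t,\hat X,\hat U,\hat P)$. Suppose that
\begin{equation}\label{eq:X}
\LL\hat X=-F_p .
\end{equation}
Then $\LL\bigl(g(t,\hat X)\bigr)=(t\partial_tg)(t,\hat X)-F_p\cdot(\partial_xg)(t,\hat X)$ for every formal series $g$. Take $g=\hat u$ and $g=\partial_x\hat u$, and use \eqref{eq:main} and its derivative in $x$. The terms in $\partial_x^2\hat u$ cancel, and we get
\begin{equation}\label{eq:UP}
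\LL\hat U=F-\hat PF_p,\qquad\LL\hat P=F_x+\hat PF_u .
\end{equation}
The functions $F-pF_p$ and $F_x+pF_u$ vanish at $(0,x,0,0)$. Since $\gamma'(0)=0$, their Jacobian matrix with respect to $(u,p)$ at the origin is
\begin{equation}\label{eq:block}
\begin{pmatrix}b&0\\ b'(0)&b\end{pmatrix}.
\end{equation}

\subsection{End of the proof}

\begin{proof}
Condition $(F)$ gives $F_p=xG$ with $G$ holomorphic and $G(0,x,0,0)=\gamma(x)/x$. For $\hat X=ye^{\hat Z}$ we have $\LL\hat X=\hat X\bigl(\LL\hat Z-\gamma(y)/y\bigr)$, so \eqref{eq:X} becomes
\begin{equation}\label{eq:Z}
\LL\hat Z=G(0,y,0,0)-G(t,ye^{\hat Z},\hat U,\hat P).
\end{equation}
With $\hat U$ and $\hat P$ expressed through $\hat u$, this is a formal scalar equation of type \eqref{eq:system} with $J=0$. By Lemma~\ref{lem:formal} it has a solution with $\hat Z(0,y)=0$.

Now regard $\hat Z,\hat U,\hat P$ as three independent unknowns. They solve \eqref{eq:Z} and \eqref{eq:UP}, which form a system \eqref{eq:system} with holomorphic $H$. The function $H$ depends on $Z$ only through $ye^Z$, so the first column of $J$ is zero. The lower right block of $J$ is \eqref{eq:block}. Hence the eigenvalues of $J$ are $0,b,b$.

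By Proposition~\ref{prop:key}, $\hat Z$ and $\hat U$ are approximable. Since $\hat u(t,ye^{\hat Z})=\hat U$, Lemma~\ref{lem:inverse} shows that $\hat u$ is approximable. By Lemma~\ref{lem:criterion}, it is convergent in $t$ and $k$-summable in direction $d$.
\end{proof}

\section{Equations without condition $(F)$}\label{sec:without}

\subsection{Proof of Theorem~\ref{thm:shift}}

\begin{proof}
Write $\hat X=y+\hat Y$. Then \eqref{eq:X} becomes $\LL\hat Y=\gamma(y)-F_p$, which has a formal solution with $\hat Y(0,y)=0$ by Lemma~\ref{lem:formal}. As before, $(\hat Y,\hat U,\hat P)$ solves a holomorphic system \eqref{eq:system}. The first column of $J$ has entries $-\gamma'(0)$, $F_x(0)$, $F_{xx}(0)$, all zero, so the eigenvalues are again $0,b,b$. Thus $\hat Y$ and $\hat U$ are approximable. In particular $\xi(t)=\hat Y(t,0)$ converges, and it does not depend on $d$.

The series $\hat Q=(\hat Y-\xi)/y$ has the approximants $Q_j=(Y_j(t,y)-Y_j(t,0))/y$. Indeed, \eqref{eq:remainder} with $N=1$ gives $|Q_j-Q_{j-1}|\le2Cq^j/\rho_j$, which is \eqref{eq:approx} with a larger $q<1$. By Remark~\ref{rem:small} we may assume $|Q_j|\le1/2$, so $\hat Z=\log(1+\hat Q)$ is approximable.

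Since $\hat X=\xi+ye^{\hat Z}$, the series $\hat w(t,x)=\hat u(t,x+\xi(t))$ satisfies $\hat w(t,ye^{\hat Z})=\hat U$. By Lemma~\ref{lem:inverse} it is approximable, and Lemma~\ref{lem:criterion} concludes the proof.
\end{proof}

\subsection{Two consequences}

Let $w_j$ be approximants of $\hat w$, with $w_j(0,x)=0$ and with $V,\rho,r$ small. Let $V'$ be a $d$-sector of smaller radius and opening than $V$, and put $V_j'=V'\cup D_{\rho_j/2}$. Treating $|x|<\rho_j/2$ and $|x|\ge\rho_j/2$ separately, we find $\kappa>0$ such that
\begin{equation}\label{eq:margin}
x+D_{\kappa\rho_j}\subset V_j\qquad\text{for all }j\ge1,\ x\in V_j'.
\end{equation}

\begin{cor}[{\cite[Theorem 1.3]{LCZ}}]
There are a $d$-sector $V''$ and $R>0$ such that \eqref{eq:main} has a holomorphic solution on $\{(t,x):x\in V'',\ |t|<R|x|\}$.
\end{cor}

\begin{proof}
Let $\mathcal E(w)=t\partial_tw-t\xi'\partial_xw-F(t,x+\xi,w,\partial_xw)$, so that $\mathcal E(\hat w)=0$. By \eqref{eq:margin} and Cauchy's inequality, the first derivatives of $w_j$ satisfy \eqref{eq:approx} on $V_j'$, with a smaller $r$ and a larger $q<1$. After reducing $r$ again, so do the functions $\mathcal E(w_j)$, and their Taylor series tend to $0$. By Lemma~\ref{lem:criterion} and the uniqueness of $k$-sums, $w=\lim w_j$ satisfies $\mathcal E(w)=0$ on $D_r\times V'$. Hence $w(t,x-\xi(t))$ solves \eqref{eq:main}. As $\xi=O(t)$, it is defined on a domain of the stated form.
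\end{proof}

\begin{cor}[{\cite[Theorem 1.2]{LCZ}}]
Let $\hat u=\sum_{n\ge1}\hat u_n(x)t^n$ be the formal solution of
$$
t\partial_tu=a(x)t+x^2\partial_xu+t(\partial_xu)^2,\qquad u(0,x)=0 .
$$
Then $\sum_{n\ge1}\hat u_n(x)\tau^{n-1}/\Gamma(n/2)$ is convergent in $\tau$ and $1$-summable with respect to $x$ in every direction other than that of the positive real axis.
\end{cor}

\begin{proof}
Here $k=c=1$ and $b=0$. At $y=0$, equation \eqref{eq:X} reads $t\xi'=-\xi^2-2t\hat P(t,0)$, so $\xi=O(t^2)$. By \eqref{eq:margin}, there is $r'>0$ such that $g_j=(w_j-w_{j-1})(t,x-\xi(t))$ is holomorphic and bounded by $Cq^j$ for $x\in V_j'$ and $|t|<r'j^{-1/2}$. By Cauchy's inequality and \eqref{eq:gamma}, the coefficient $g_{j,n}(x)$ of $t^n$ in $g_j$ satisfies
$$
|g_{j,n}|\le Ce^{-\mu j}(r'\sqrt\mu)^{-n}\,\Gamma(1+n/2).
$$
Thus $\sum_{n\ge1}g_{j,n}\tau^{n-1}/\Gamma(n/2)=O(e^{-\mu j})$, uniformly for $x\in V_j'$ and $|\tau|<r'\sqrt\mu/2$. The partial sums over $j$ of these functions are approximants of the series in the statement, and Lemma~\ref{lem:criterion} applies.
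\end{proof}

\end{document}
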